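\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Suppression of Interlayer Coherence by Correlations in Double Quantum Well Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spontaneous interlayer coherence in the exact ground state of a Coulomb double layer at zero magnetic field. At low density, Hartree-Fock theory predicts saturated coherence up to a layer separation $d$ of order $r_sa^*$, where $a^*$ is the effective Bohr radius. We prove that this boundary is wrong by a power of $r_s$. For all $r_s\ge1$, all $d>0$ and any bias, the coherence per electron in the bulk is at most $C\max(r_sa^{*2}/d^2,\,1/r_s)^{1/43}$, with $C$ a numerical constant. It therefore tends to zero at low density whenever $d\gg\sqrt{r_s}\,a^*$, which covers all but a vanishing fraction of the Hartree-Fock coherent region. The bound includes spin-dependent and spatially modulated coherence, and assumes neither a liquid nor a crystal. For $\sqrt{r_s}\ll d/a^*\ll r_s$ we also show that the tunneling needed to polarize the layer pseudospin is of order $e^2d^2/\kappa(r_sa^*)^3$, whereas in Hartree-Fock theory it is infinitesimal.
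\end{abstract}

\maketitle

\section{Introduction}

Since Bloch's argument for ferromagnetism in a dilute electron gas \cite{Bloch}, exchange instabilities have posed a recurring difficulty. The Hartree-Fock approximation (HFA) places them at low density, where the correlations it omits are strongest. Semiconductor double layers add a second degree of freedom that exchange can order, namely the layer index or pseudospin. Ruden and Wu \cite{RW} proposed that all electrons would collect in one layer. Zheng, Ortalano and Das Sarma \cite{ZOD} showed that in the HFA this monolayer state always lies above a spin-polarized symmetric (SP-SY) state, in which every electron is coherently shared between the layers. They found the SP-SY state to be the stable low density phase, and suggested that the transition into it would survive correlations.

The instability of the monolayer state was established beyond the HFA by Conti and Senatore \cite{CS}. The coherent phase has been studied mainly in mean field theory. That work covers its transport properties \cite{Stern}, unequal layer densities \cite{Hanna,ZD}, momentum dependent pseudospins \cite{CD}, and pseudospin density waves \cite{ZCD}. There are reasons to doubt the mean field picture. Diffusion Monte Carlo calculations at $d=0$ favor the unpolarized fluid until it crystallizes \cite{CS}, and dilute double layers are expected to form bilayer Wigner crystals \cite{GP,Esterlis}. For electron-hole layers, estimates of crystallization involve the same scale $d^2\sim r_sa^{*2}$ that appears below \cite{JBD}. These studies compare selected trial states or start from a crystal. Moreover, as Das Sarma and Chou \cite{DC} have recently stressed, a loss of spatial uniformity need not be a loss of coherence.

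What is needed is a bound on the order parameter itself, and the rigorous results known to us do not give one. The theorems of Refs.~\onlinecite{BCK,BC} concern classical spin components that carry a long-range antialigning force. The in-plane pseudospin carries no such force. The theorem of Ref.~\onlinecite{TW} excludes off-diagonal order when there is a charge gap, which has not been established here.

In this paper we derive such a bound for the exact ground state. The idea is the following. Let $a=r_sa^*$ be the electron spacing. For $d\lesssim a$, moving an electron to the other layer changes the dipolar energy by an amount of order $e^2d^2/\kappa a^3$. Doing so locally costs kinetic energy of order $\hbar^2/m^*a^2$. When the first energy dominates, almost no electron can lower the dipolar energy appreciably by changing layers. This is a quantum version of the stability condition of Efros and Shklovskii \cite{ES}. Coherence must then come from resonant moves, which leave the dipolar energy nearly unchanged. But each resonant move detunes the others near it, so together they produce little coherence.

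Section II defines the model and recalls the Hartree-Fock prediction. Section III states and proves the bound. Section IV applies it to long-range order and to tunneling, and Section V summarizes the results and their limits.

\section{Model and Hartree-Fock Approximation}

Consider two layers of zero thickness with total density $2n$, a uniform neutralizing background, and dielectric constant $\kappa$. As in Ref.~\onlinecite{ZOD}, $r_s=1/(a^*\sqrt{\pi n})$. We measure lengths in units of $a=r_sa^*$ and energies in units of $e^2/\kappa a$, and write $D=d/a$.

There are $N=2L^2/\pi$ spin-$\frac12$ electrons on a square torus of side $L$. Displacements are represented in $[-L/2,L/2]^2$, and $r_{ij}=|x_i-x_j|$. The eigenvalue $\tau_i=\pm1$ of the Pauli matrix $\tau_i^z$ labels the layer. The Hamiltonian is
\begin{equation}
H=\sum_i\frac{p_i^2}{2r_s}+\sum_{i<j}\big[U(x_i-x_j)+\tau_i^z\tau_j^zW(x_i-x_j)\big]-b\sum_i\tau_i^z ,
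\label{H}
\end{equation}
where $b$ is an arbitrary bias and
\begin{gather}
U(x)=\frac1{L^2}\sum_{q\ne0}\frac{\pi(1+e^{-qD})}{q}e^{iq\cdot x},\qquad
W(x)=\sum_{k\in\mathbb Z^2}w(|x+kL|),\nonumber\\
w(r)=\frac12\Big(\frac1r-\frac1{\sqrt{r^2+D^2}}\Big).
\end{gather}
The Fourier coefficients of $W$ are $\pi(1-e^{-qD})/q$, and the value $\pi D$ at $q=0$ gives the Hartree charging energy. As in Ref.~\onlinecite{ZOD}, the energy is minimized over all layer populations.

Throughout, $C$ and $c$ denote positive numerical constants, independent of all parameters, whose values may change from line to line. For $L\ge\max(1,D)$, the formula for $w$ gives
\begin{gather}
W\le C\min\Big(\frac1{|x|},\frac{D^2}{|x|^3}\Big),\qquad
|\nabla W|\le C\min\Big(\frac1{|x|^2},\frac{D^2}{|x|^4}\Big),\label{Wup}\\
0\le W(x)-w(|x|)\le \frac{CD^2}{L^3},\qquad
-w'(r)\ge\frac{D^2}{2r^2(r^2+D^2)}.\label{Wlow}
\end{gather}

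To measure coherence, let $M(x)$ be any $2\times2$ matrix in spin space with $\|M(x)\|\le1$. Let $\tau^\pm=(\tau^x\pm i\tau^y)/2$, and define
\begin{equation}
O_M=\sum_io_i,\qquad o_i=\tau_i^+M(x_i)+\tau_i^-M(x_i)^\dagger,\qquad \|o_i\|\le1 .
\end{equation}
The coherence per electron of a normalized state is
\begin{equation}
m=\frac1N\sup_M\langle O_M\rangle=\frac2N\int d^2x\;{\rm Tr}\,|\Delta(x)|,\qquad
\Delta_{ss'}(x)=\langle\psi^\dagger_{+,s}(x)\psi_{-,s'}(x)\rangle .
\label{m}
\end{equation}
The choice $M=1$ gives the usual polarization $N^{-1}\sum_i\langle\tau_i^x\rangle$. Other choices detect coherence with any spin structure and any spatial modulation. The SP-SY state has $m=1$.

At $b=0$, the Hartree-Fock energies per electron of the spin-polarized incoherent state $S_1$ and of the SP-SY state are
\begin{equation}
e_{S_1}=\frac1{r_s}-\frac8{3\pi},\qquad
e_{\rm SP\text{-}SY}=\frac2{r_s}-\frac{4\sqrt2}{3\pi}\,[1+\Gamma(D)] .
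\end{equation}
Here $\Gamma(D)$ is the ratio of the Fermi sea exchange integrals with kernels $e^{-qD}/q$ and $1/q$. It decreases continuously from $1$ to $0$. Define $D_c>0$ by $\Gamma(D_c)=\sqrt2-1$. For every $D<D_c$ the SP-SY state is the lower one at large $r_s$. The Hartree-Fock coherent region is thus asymptotically the wedge $d<D_cr_sa^*$.

\section{Exact Many-Body Theory}

We add a symmetry breaking field and consider $H_t=H-tO_M$ with $t\ge0$. For $M=1$ this is ordinary tunneling. Define
\begin{equation}
J=\min(D,1)^2,\qquad \Lambda=1+\ln\max(D,1),\qquad
\epsilon(t)=\frac{r_s^{-1}+\Lambda t}{J}.
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{Let $r_s\ge1$ and $d>0$. There is a length $L_0$, depending only on $r_s$ and $D$, such that for $L\ge L_0$ and all $b$, $M$ and $t\ge0$, every ground state of $H_t$ satisfies}
\begin{equation}
m\le C\,\epsilon(t)^{1/43}.
\label{main}
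\end{equation}
\emph{In particular the spontaneous coherence, obtained by taking $L\to\infty$ and then $t\to0$, is at most}
\begin{equation}
C\max\Big(\frac{r_sa^{*2}}{d^2},\,\frac1{r_s}\Big)^{1/43}.
\label{spont}
\end{equation}

The rest of this section is the proof. The statement is trivial if $\epsilon(t)>1$, so we may assume $t\le1$. Let $\Psi$ be a normalized ground state with energy $E_t$, and let $\langle\cdot\rangle$ denote its expectation values. We write $X$ for the positions and $\sigma=(\tau_1,\dots,\tau_N)$ for the layer configuration. The configuration with $\tau_j$ reversed is $\sigma^{(j)}$. We divide the torus into equal square cells with side between $1/4$ and $1/2$, and let $n_\gamma$ be the number of electrons in cell $\gamma$.

\medskip
\noindent\emph{Step 1: counting pairs.} Let $\mathcal N(r)$ be the expected number of pairs with $r_{ij}\le r$, and $\mathcal N_{\rm s}(r)$ the expected number of such pairs in the same layer. We first show that
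\begin{equation}
\mathcal N_{\rm s}(r)\le CN(r+r^2),\qquad
\Big\langle\sum_\gamma n_\gamma^2\Big\rangle\le CN,\qquad
\mathcal N(r)\le CNr^2\quad(r\ge1).
\label{pairs}
\end{equation}

Place electron $i$ at height $z_i=\tau_iD/2$, and set $\varrho_{ij}^2=r_{ij}^2+(z_i-z_j)^2$. The pair interaction in Eq.~(\ref{H}) is the periodized $1/\varrho$ with its $q=0$ component removed, plus $\pi D\tau_i\tau_j/L^2$. We use Ewald's splitting $1/\varrho={\rm erf}(\varrho)/\varrho+{\rm erfc}(\varrho)/\varrho$. The first part gives the positive definite kernel
\[
G(x,z)=\frac{2\sqrt\pi}{L^2}\int_0^1\frac{du}{u^2}\,e^{-u^2z^2}\sum_{q\neq0}e^{-q^2/4u^2}e^{iq\cdot x}.
\]
The sum over $q$ is at most $CL^2u^2$, so $G(0,0)\le C$. Hence the sum of $G$ over pairs is at least $-NG(0,0)/2\ge-CN$. In the second part the periodic images are positive, and the removed $q=0$ component is at most $C/L^2$ per pair. Therefore
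\[
H\ge\sum_i\frac{p_i^2}{2r_s}+\sum_{i<j}\frac{{\rm erfc}(\varrho_{ij})}{\varrho_{ij}}+g\Big(\sum_i\tau_i^z\Big)-CN,\qquad
g(s)=\frac{\pi D(s^2-N)}{2L^2}-bs .
\]

As a trial state take a plane wave Fermi sea in each layer, with populations that minimize $g$ over its allowed values. Its kinetic energy is at most $CN/r_s$. Its $q\neq0$ direct energy vanishes, its exchange energy is nonpositive, and it gives $O_M$ zero expectation. Thus $E_t\le\min g+CN$. Since $\|tO_M\|\le N$, we obtain
\begin{equation}
\Big\langle\sum_i\frac{p_i^2}{2r_s}+\sum_{i<j}\frac{{\rm erfc}(\varrho_{ij})}{\varrho_{ij}}\Big\rangle\le CN .
\label{apriori}
\end{equation}

This gives $\mathcal N_{\rm s}(r)\le CNr$ for $r\le1$. A cell has diameter less than $1$, and $n_\gamma^2\le2n_{\gamma,+}^2+2n_{\gamma,-}^2$ in terms of its two layer populations. The second bound in Eq.~(\ref{pairs}) follows. For $r\ge1$ each cell is within distance $r$ of at most $Cr^2$ cells, and $2n_\gamma n_{\gamma'}\le n_\gamma^2+n_{\gamma'}^2$. This proves the rest of Eq.~(\ref{pairs}).

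\medskip
\noindent\emph{Step 2: the local field.} Define
\begin{equation}
h_i=\sum_{j\ne i}W_{ij}\tau_j-b,\qquad \ell_i=\Big(\sum_{j\ne i}r_{ij}^{-4}\Big)^{-1/4},
\end{equation}
where $W_{ij}=W(x_i-x_j)$. The field $h_i$ does not depend on $\tau_i$, and reversing $\tau_i$ changes the potential energy by $-2\tau_ih_i$.

The length $\ell_i$ does not exceed any $r_{ij}$. Since $|\nabla_j\ell_i|\le(\ell_i/r_{ij})^5\le(\ell_i/r_{ij})^4$ for $j\ne i$, these gradients have total magnitude at most $1$. Hence $|\nabla\ell_i|^2\le2$, where $\nabla$ acts on all $2N$ coordinates. Also, a cell contains at most $C\lambda^{-2}$ electrons with $\ell_i\ge\lambda$, for any $0<\lambda\le1$.

Let $I_i$ be the indicator of $\ell_i\ge\lambda$. We claim that
\begin{equation}
\sum_i\big\langle I_i|\nabla h_i|^2\big\rangle\le CNJ^2\lambda^{-8},\qquad
\sum_i\Big\langle I_i\sum_{j\ne i}W_{ij}^2\Big\rangle\le CNJ^2\Lambda\lambda^{-6}.
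\label{field}
\end{equation}
For $D\le1$ both bounds hold pointwise. Indeed, Eq.~(\ref{Wup}) gives $|\nabla h_i|\le CJ\ell_i^{-4}$ and $\sum_jW_{ij}^2\le CJ^2\ell_i^{-6}$.

Now let $D>1$, so that $J=1$. In the second sum, terms with $r_{ij}\le1$ contribute at most $C\lambda^{-4}$ for each $i$. By Eqs.~(\ref{Wup}) and (\ref{pairs}), the other terms contribute at most
\[
CN\int_1^\infty\min(r^{-2},D^4r^{-6})\,r\,dr\le CN\Lambda .
\]
In the first sum, $I_i\sum_{j\ne i}|\nabla_jh_i|^2\le C\lambda^{-4}$, so only $\nabla_ih_i$ remains.

Write $W=W_1+Y$, where $W_1$ is the kernel for $D=1$. The contribution of $W_1$ to $|\nabla_ih_i|$ is at most $C\ell_i^{-4}$. The kernel $Y$ is smooth and even, so its contribution is $\nabla\phi(x_i)$, where $\phi(x)=\sum_j\tau_jY(x-x_j)$. Its Fourier coefficients obey $q|\hat Y(q)|\le\pi e^{-q}$. Put $\rho_q=\sum_j\tau_je^{-iq\cdot x_j}$. The Sobolev inequality $\sup|f|\le C\|f\|_{H^2}$, applied in each cell, gives
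\[
\sum_iI_i|\nabla\phi(x_i)|^2\le\frac C{\lambda^2}\|\nabla\phi\|_{H^2}^2
\le\frac{C}{\lambda^2L^2}\sum_qe^{-q}|\rho_q|^2
\le\frac C{\lambda^2}\sum_{i,j}\frac1{(1+r_{ij})^{3}}
\le\frac C{\lambda^2}\sum_\gamma n_\gamma^2 .
\]
The third inequality holds because $e^{-q}$ is the Fourier transform of $(2\pi)^{-1}(1+r^2)^{-3/2}$. With Eq.~(\ref{pairs}) this completes the proof of Eq.~(\ref{field}).

\medskip
\noindent\emph{Step 3: few electrons gain by changing layers.} We show that for $0<\eta\le J$,
\begin{equation}
\frac1N\sum_i{\rm Prob}\,(\ell_i\ge2\lambda,\ \tau_ih_i\ge2\eta)\le C\epsilon(t)\,\lambda^{-8}(J/\eta)^3 .
\label{unstable}
\end{equation}

Let $Q[\Phi]=\langle\Phi|H_t-E_t|\Phi\rangle$. This form is defined for wavefunctions of any permutation symmetry, and is nonnegative for antisymmetric ones. Let $f(X,\sigma)$ be real, bounded and Lipschitz in $X$, and put $f^{(j)}=f(X,\sigma^{(j)})$. The eigenvalue equation gives the standard localization identity that underlies Agmon's estimates \cite{Agmon},
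\begin{equation}
Q[f\Psi]=\tfrac12\big\langle[f,[H_t,f]]\big\rangle
=\frac1{2r_s}\langle|\nabla f|^2\rangle+\frac t2\sum_j\big\langle(f-f^{(j)})^2o_j\big\rangle .
\label{IMS}
\end{equation}
In the last term $(f-f^{(j)})^2$ commutes with $o_j$, so replacing $o_j$ by $1$ gives an upper bound.

Let $\zeta(u)=\min\{1,\max(u-1,0)\}$. Choose a smooth real function $\chi$, supported in $|x|<\lambda/2$, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\le C\lambda^{-2}$. For each point $y$ define
\begin{equation}
F_i=\zeta(\ell_i/\lambda)\,\zeta(\tau_ih_i/\eta),\qquad
f_{i,y}=\chi(x_i-y)F_i,\qquad
\Phi_y=\sum_i\tau_i^xf_{i,y}\Psi .
\label{trial}
\end{equation}
The operator applied to $\Psi$ is symmetric in the electrons, so $\Phi_y$ is antisymmetric.

The terms of $\Phi_y$ have disjoint supports in $X$. Indeed, if $f_{i,y}$ and $f_{j,y}$ were both nonzero, we would have $r_{ij}<\lambda<\ell_i$, which is impossible. Since $H_t$ is local in $X$, there are no cross terms in $Q[\Phi_y]$. Using $\tau_i^xH_t\tau_i^x\le H_t-2\tau_i^zh_i+2t$, we get
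\[
0\le Q[\Phi_y]\le\sum_i\Big\{Q[f_{i,y}\Psi]+\big\langle f_{i,y}^2\,(2t-2\tau_ih_i)\big\rangle\Big\}.
\]
We insert Eq.~(\ref{IMS}) and integrate over $y$. The mixed gradient term vanishes because $\int\chi\nabla\chi=0$. The result is
\begin{equation}
2\sum_i\langle F_i^2\tau_ih_i\rangle\le\sum_i\Big\langle\frac{|\nabla F_i|^2+C\lambda^{-2}}{2r_s}+2t+\frac t2\sum_j(F_i-F_i^{(j)})^2\Big\rangle .
\label{stab}
\end{equation}

The left side is at least $2\eta\sum_i\langle F_i^2\rangle$. On the right side,
\[
|\nabla F_i|^2\le\frac4{\lambda^2}+\frac{2I_i|\nabla h_i|^2}{\eta^2},\qquad
\sum_j(F_i-F_i^{(j)})^2\le1+\frac{4I_i}{\eta^2}\sum_{j\ne i}W_{ij}^2 .
\]
By Eq.~(\ref{field}) and $\eta\le J$, the right side of Eq.~(\ref{stab}) is at most $CN(r_s^{-1}+\Lambda t)J^2\lambda^{-8}\eta^{-2}$. Since $F_i=1$ on the event in Eq.~(\ref{unstable}), that bound follows.

\medskip
\noindent\emph{Step 4: resonant moves give little coherence.} From now on $o_i$ is built from an arbitrary matrix function $M'$, which need not be the one in $H_t$. Let $\lambda\le1/2$, $R\ge4$ and $\eta=JR^{-4}$. We take $L\ge4R$, and large enough that $W-w\le\eta$ in Eq.~(\ref{Wlow}).

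Let $\Pi_i$ be the projector on $\{\ell_i\ge2\lambda,\ |h_i|<2\eta\}$. It commutes with $o_i$. We show that
\begin{equation}
\Big|\Big\langle\sum_i\Pi_io_i\Big\rangle\Big|\le CN\sqrt{\frac{\ln(1/\lambda)}{R}} .
\label{resonant}
\end{equation}
The operator does not move the electrons, so we can bound its norm at fixed $X$.

Cut each row of cells into segments of length between $R/4$ and $R$. There are at most $CN/R$ segments. In each cell, number the electrons with $\ell_i\ge2\lambda$ as $l=1,2,\dots$, so that $l\le C\lambda^{-2}$. For each segment and each $l$, collect the electrons numbered $l$ into a group $\mathcal G$. A group has at most one electron in each cell.

Fix $i\in\mathcal G$ and an interval of length $2\eta$. Then $W_{ij}$ lies in this interval for at most $C$ electrons $j\in\mathcal G$. To see this, note that for such $j$ the value $w(r_{ij})$ lies in an interval of length $4\eta$. Equation (\ref{Wlow}) gives $-w'\ge J/(64R^4)$ on $(0,2R]$. So $r_{ij}$ lies in an interval of length $256$, and only a bounded number of cells in the segment are at such a distance from $x_i$.

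Now consider
\[
A=\sum_{j\in\mathcal G}\Pi_j\tau_j^+M'(x_j)
\]
as a matrix indexed by layer configurations. Its entries are spin operators of norm at most $1$. Hence $\|A\|\le\|T\|$, where $T$ is the $0$--$1$ matrix that connects $\sigma$ to $\sigma^{(j)}$ when $j\in\mathcal G$, $\tau_j=-1$ and $|h_j(\sigma)|<2\eta$.

The norm $\|T\|^2$ is at most the largest row sum of the symmetric matrix $T^{\rm T}T$. The row sum at $\sigma$ counts pairs $(j,i)$ for which $\tau_j$ is raised and $\tau_i$ is then lowered, both moves being resonant. At most $|\mathcal G|$ pairs have $i=j$. For $i\ne j$ the second move requires
\begin{equation}
|h_i(\sigma)+2W_{ij}|<2\eta .
\end{equation}
By the preceding paragraph, this allows at most $C$ values of $j$ for each $i$. Therefore $\|A+A^\dagger\|\le C|\mathcal G|^{1/2}$.

It remains to sum over groups. Let $K_l$ be the number of cells that contain an electron numbered $l$. Then $\sum_llK_l\le\sum_\gamma n_\gamma^2$. We apply the Cauchy-Schwarz inequality first to the segments and then to $l$:
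\[
\sum_{\mathcal G}|\mathcal G|^{1/2}\le C\sqrt{\frac NR}\sum_lK_l^{1/2}
\le C\sqrt{\frac NR}\Big(\sum_\gamma n_\gamma^2\Big)^{1/2}\Big(\sum_{l\le C\lambda^{-2}}\frac1l\Big)^{1/2}.
\]
Averaging over $X$ and using Eq.~(\ref{pairs}) proves Eq.~(\ref{resonant}).

\medskip
\noindent\emph{Step 5: the other moves.} Let $B_i$ be the projector on the union of the two events
\[
\{\ell_i\ge2\lambda,\ \tau_ih_i\ge2\eta\}\qquad\text{and}\qquad
\Big\{\sum_{j\ne i,\ \tau_j=\tau_i}r_{ij}^{-4}\ge\frac1{32\lambda^4}\Big\}.
\]
The indicator of the second event is at most $\sum_{j\ne i,\,\tau_j=\tau_i}\min(1,32\lambda^4r_{ij}^{-4})$. By Eq.~(\ref{pairs}), its probability summed over $i$ is at most
\[
C\lambda^4\int_\lambda^\infty r^{-5}\mathcal N_{\rm s}(r)\,dr\le CN\lambda .
\]
Together with Eq.~(\ref{unstable}), this gives
\begin{equation}
\frac1N\sum_i\langle B_i\rangle\le C\big[\lambda+\epsilon(t)\lambda^{-8}R^{12}\big].
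\end{equation}

Whenever $\Pi_i=0$, at least one of $\sigma$ and $\sigma^{(i)}$ lies in one of the two events. If $\ell_i<2\lambda$, one layer supplies at least half of $\ell_i^{-4}$, and electron $i$ is in that layer in one of the two configurations. Otherwise $|h_i|\ge2\eta$, and $\tau_ih_i\ge2\eta$ in one of them. Consequently
\[
(1-\Pi_i)(1-B_i)\,o_i\,(1-B_i)=0,\qquad\text{so that}\qquad
|\langle(1-\Pi_i)o_i\rangle|\le2\langle B_i\rangle^{1/2}.
\]
We sum over $i$ with the Cauchy-Schwarz inequality, add Eq.~(\ref{resonant}), and take the supremum over $M'$:
\begin{equation}
m^2\le C\Big[\frac{\ln(1/\lambda)}R+\lambda+\epsilon(t)\lambda^{-8}R^{12}\Big].
\label{final}
\end{equation}

Put $\mu=\epsilon(t)^{1/43}$. If $\mu>1/2$, Eq.~(\ref{main}) is trivial. Otherwise choose $\lambda=\mu^2$ and $R=\mu^{-25/12}$. Each term in Eq.~(\ref{final}) is then at most $C\mu^2$. Since $\epsilon(t)\ge\epsilon(0)$, the conditions on $L$ can be met by one length $L_0(r_s,D)$. This proves the theorem.

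\section{Long-Range Order and Interlayer Tunneling}

The theorem constrains every state of low energy, including correlated trial states. Let $E_0$ be the ground state energy of $H$. Equation (\ref{main}) gives $E_t\ge E_0-CNt\,\epsilon(t)^{1/43}$. Applying this to $M$ and $-M$, we obtain for $t>0$ the operator inequality
\begin{equation}
\pm O_M\le CN\epsilon(t)^{1/43}+\frac{H-E_0}{t}.
\label{op}
\end{equation}
Take any state whose coherence satisfies $(m/2C)^{43}\ge2\epsilon(0)$, and choose $t$ so that $C\epsilon(t)^{1/43}=m/2$. Then $t\ge(J/2\Lambda)(m/2C)^{43}$, and Eq.~(\ref{op}) yields
\begin{equation}
\frac{\langle H\rangle-E_0}{N}\ge c\,\frac{J}{\Lambda}\,m^{44}.
\label{cost}
\end{equation}
For $\sqrt{r_s}\ll d/a^*\lesssim r_s$, every saturated coherent state therefore lies above the ground state by at least $c\,e^2d^2/\kappa a^3$ per electron. No Jastrow or backflow factor can remove this excess.

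Without tunneling, a ground state $\Psi$ with definite layer populations has $m=0$, and coherence appears as long-range order in $\langle O_M^2\rangle$. This is also bounded. Let $O=O_M$, where $M$ has bounded first and second derivatives uniformly in $L$, for example $M=e^{iq\cdot x}$. Following Refs.~\onlinecite{KHL,KT}, put $\Phi=O\Psi/\|O\Psi\|$. We evaluate Eq.~(\ref{op}) with the upper sign in $\Psi+\Phi$ and with the lower sign in $\Psi-\Phi$. Adding the two results gives
\[
\|O\Psi\|\le CN\epsilon(t)^{1/43}+\frac{\langle[O,[H,O]]\rangle}{4t\,\|O\Psi\|^2}.
\]
The double commutator has expectation $O(N^2)$. The one-body terms contribute $O(N)$ by Eq.~(\ref{apriori}). Each pair contributes at most $16\langle W_{ij}\rangle$, which is bounded uniformly in $L$ by Eq.~(\ref{apriori}) and the form bound $1/|x|\le C(1+p^2)$. So either $\|O\Psi\|\le CN\epsilon(t)^{1/43}$, or the last term above is $O(1)$. Letting $L\to\infty$ and then $t\to0$, we find
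\begin{equation}
\limsup_{L\to\infty}\frac{\langle O_M^2\rangle^{1/2}}{N}\le C\epsilon(0)^{1/43}.
\label{LRO}
\end{equation}

Finally we show that $J$ is the correct tunneling scale. Let $b=0$, $M=1$, $D\le1$ and $0<t\le1$, and let $m_x=N^{-1}\sum_i\langle\tau_i^x\rangle$. We claim that
\begin{equation}
1-m_x\le C\Big[D+\Big(\frac{J+r_s^{-1}}t\Big)^{1/4}\Big].
\label{sat}
\end{equation}
Let $u_i$ take the state $\tau_i^x=-1$ to the state $\tau_i^x=+1$ and annihilate the latter. Then $P_i=u_i^\dagger u_i=(1-\tau_i^x)/2$. In Eq.~(\ref{trial}), replace $\tau_i^x$ by $u_i$ and $F_i$ by $\zeta(\ell_i/\lambda)$. The trial function is again antisymmetric, with terms of disjoint support.

The operator $H_t-\tau_i^zh_i+t\tau_i^x$ commutes with the pseudospin of electron $i$. Also $u_i^\dagger\tau_i^zu_i=0$ and $u_i^\dagger\tau_i^xu_i=P_i$. For $f=f(X)$, testing the eigenvalue equation against $f^2P_i\Psi$ then gives
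\[
Q[u_if\Psi]=\frac{\langle P_i|\nabla f|^2\rangle}{2r_s}-{\rm Re}\,\langle f^2P_i\tau_i^zh_i\rangle-2t\langle f^2P_i\rangle .
\]
Summing over $i$, integrating over $y$ and using $Q[\Phi_y]\ge0$, we get
\[
2t\sum_i\langle F_i^2P_i\rangle\le\frac{CN}{r_s\lambda^2}+\sum_i\langle I_i|h_i|\rangle\le\frac{CN(r_s^{-1}+J)}{\lambda^3}.
\]
The last step uses Eqs.~(\ref{Wup}) and (\ref{pairs}).

Since $\varrho_{ij}\le r_{ij}+D$, Eq.~(\ref{apriori}) also gives $\mathcal N(r)\le CN(r+D)$ for $r\le1$. As in Step 5, the expected fraction of electrons with $\ell_i<2\lambda$ is then at most $C(\lambda+D)$. All other electrons have $F_i=1$. Thus
\[
1-m_x\le C\Big[\lambda+D+\frac{J+r_s^{-1}}{t\lambda^3}\Big].
\]
The choice $\lambda^4=(J+r_s^{-1})/t$ proves Eq.~(\ref{sat}), which is trivial if this $\lambda$ exceeds $1$. Larger $t$ only increases $m_x$, because $E_t$ is concave.

In the window $\sqrt{r_s}\ll d/a^*\ll r_s$ we have $r_s^{-1}\ll J\ll1$. Equations (\ref{main}) and (\ref{sat}) then show that $m_x\to0$ for $t\ll J$, and $m_x\to1$ for $t\gg J$.

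\section{Conclusion}

We have obtained three results for the exact Coulomb double layer.
\begin{enumerate}
\item Spontaneous interlayer coherence obeys Eqs.~(\ref{spont}) and (\ref{LRO}) at any bias. At low density, coherence of any fixed size requires $d=O(\sqrt{r_s}\,a^*)$, compared with $d=O(r_sa^*)$ in the HFA. Along every line $d=Dr_sa^*$ with $0<D<D_c$, the Hartree-Fock coherence is $1$ at large $r_s$, while the exact coherence tends to $0$.
\item Any state with coherence above the scale of Eq.~(\ref{spont}) has the extensive excess energy of Eq.~(\ref{cost}), whatever correlations it contains.
\item For $\sqrt{r_s}\ll d/a^*\ll r_s$, the unbiased double layer is driven into the symmetric pseudospin state by a tunneling amplitude of order $e^2d^2/\kappa(r_sa^*)^3$, and not by a parametrically smaller one.
\end{enumerate}
Correlations therefore do not shift the coherent and incoherent states equally, as was suggested in Ref.~\onlinecite{ZOD}. They lower the incoherent ground state enough to remove the SP-SY phase from almost all of its Hartree-Fock domain at low density.

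These results have limits. The exponent $1/43$ has not been optimized and we have not evaluated $C$, so the bounds are asymptotic and give no numerical phase boundary for a particular sample. They show that the coherence is small, not that it is exactly zero, and they concern the local amplitude of Eq.~(\ref{m}).

The region $d\lesssim\sqrt{r_s}\,a^*$, which includes the limit $r_s\to\infty$ at fixed $d$, remains open. In a Wigner crystal exchange should be much weaker than the kinetic scale used in Step 3, so we expect the coherent region to be smaller still. Proving this would require information about the spatial order of the quantum ground state, which the present argument does not use.

\end{document}
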